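\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\yields}{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Real Contractions as Convex Combinations of\\ Three Orthogonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pang proved that three orthogonal matrices suffice to express any real square matrix as a linear combination. We prove this with optimal coefficients and on every real Hilbert space. Every real square matrix of norm at most one is a convex combination of three orthogonal matrices. More generally, for $k\geq3$, a contraction on a real Hilbert space is a convex combination of $k$ orthogonal operators if and only if its distance to the invertible operators is at most $1-2/k$.
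\end{abstract}

\section{Introduction}

A linear combination of orthogonal operators has two natural costs: the number of terms, and the sum of the absolute values of the coefficients. The second cost is at least the norm of the operator represented. For an operator of norm one, equality means that the combination is convex, once signs are absorbed into the terms. We ask whether both costs can be made as small as possible at the same time.

Over the complex numbers the answer is classical. Every square matrix of norm at most one is a mean of two unitary matrices. Convex combinations of unitary operators were studied by Kadison and Pedersen \cite{KP}, and Olsen and Pedersen \cite{OP} showed that in a von Neumann algebra the number $k$ of terms needed is governed by the distance to the invertible elements, with threshold $1-2/k$; see also \cite{HKP}. These arguments use the unitary operators $D\pm i(I-D^2)^{1/2}$, which have no real counterpart. For real matrices, Li and Poon \cite{LiPoon} obtained linear combinations with four terms, and Zhan \cite[Question~22]{Zhan} asked for the least number. Li, Zhang, and Li \cite{LZL} showed that two terms are too few for orders $n\geq3$, and Pang \cite{Pang} recently showed that three are enough. The absolute values of Pang's coefficients add up to more than twice the norm. For operators on a real Hilbert space, Casazza \cite[Remark~2.12]{Casazza} noted a representation with sixteen terms, and B\"ottcher and Pietsch \cite{BP} gave one with five.

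We prove that every real $n\times n$ matrix $A$ with singular values $1\geq s_1\geq\cdots\geq s_n$ can be written as
\[
A=\frac12U_1+\frac t2U_2+\frac{1-t}2U_3,\qquad t=s_1-s_2+s_3-\cdots,
\]
with $U_1,U_2,U_3$ orthogonal. We also prove that every operator $T$ on a real Hilbert space is a linear combination of three orthogonal operators. The least possible sum of the absolute values of the three coefficients is $\max\{\|T\|,3\alpha(T)\}$, where $\alpha(T)$ is the distance from $T$ to the invertible operators. Finally, we obtain the real form of the Olsen--Pedersen threshold for every $k\geq3$, including the boundary case. As in \cite{Pang}, we subtract a multiple of one orthogonal operator so that the singular values of the remainder come in pairs. The matrix result needs only Lemmas \ref{lem:reduction} and \ref{lem:blocks}(i),(iii) and the finite case of Lemma \ref{lem:cauchy}.

\section{Preliminaries}

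Hilbert spaces are real and of arbitrary dimension unless stated otherwise, and operators are bounded. An operator is \emph{orthogonal} if it is a surjective isometry. Zero weights are allowed in convex combinations, and ``countable'' includes finite. We write $|T|=(T^*T)^{1/2}$, and $\alpha(T)$ for the distance from $T$ to the invertible operators. The \emph{corank} of an isometry $V$ is $\dim\ker V^*$.

Call $T$ \emph{balanced} if $\dim\ker T=\dim\ker T^*$. In that case $T=U|T|$ with $U$ orthogonal, so $\alpha(T)=0$. Direct sums of balanced operators are balanced. If $\dim\ker T<\dim\ker T^*$, then $T=V_0|T|$ for an isometry $V_0$ of positive corank.

For a positive operator $D$, let $H_D(\Delta)$ be the spectral subspace of a Borel set $\Delta$. The essential spectrum consists of the points all of whose neighborhoods have infinite-dimensional spectral subspaces. Orthogonal equivalence is denoted by $\cong$. We call $D$ \emph{doubled} if $D\cong X\oplus X$ for some $X$. A diagonal operator is doubled exactly when each eigenvalue has even or infinite multiplicity. For a countable set $E\subset[0,1]$, let $D_E$ be the diagonal operator on $\ell^2(E)$ with the points of $E$ as simple eigenvalues. In direct sums, summands may be absent.

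Fix $a>0$. For positive operators $D,P$ and a cardinal $\kappa$, write
\[
D\yields_\kappa P
\]
if there is an isometry $V$ of corank $\kappa$ on the space of $D$ such that $aI-VD$ is balanced and $|aI-VD|\cong P$. We omit the subscript when $\kappa=0$. For a fixed $a$, the relation passes to direct sums, and the coranks add.

The first lemma extends to operators the two-term criterion of \cite{LZL} used in \cite{Pang}.

\begin{lemma}\label{lem:reduction}
Let $0<a\leq1/2$, $m=1-a$, and $0\leq\ell\leq m$. Let $T=V_0D$, where $D$ is positive and $V_0$ is an isometry of corank $\kappa$. Suppose that $D\yields_\kappa P$, where $P$ has spectrum in $[\ell,m]$ and is a direct sum of a doubled operator, $\ell I$, and $mI$. Then
\[
T=aU_1+\frac{m+\ell}2U_2+\frac{m-\ell}2U_3
\]
for some orthogonal operators $U_1,U_2,U_3$.
\end{lemma}

The second lemma lists the elementary pieces.

\begin{lemma}\label{lem:blocks}
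Let $a>0$.
\begin{enumerate}
\item[(i)] For $d\geq0$, we have $(d)\yields(a+d)$ and $(d)\yields(|a-d|)$.
\item[(ii)] Let $d,d',y,y'\geq0$ and $z=(d+d')/2$. If $|y-y'|=|d-d'|$ and $|a-z|\leq(y+y')/2\leq a+z$, then $\diag(d,d')\yields\diag(y,y')$. The matrices involved can be chosen as Borel functions of $d,d',y,y'$.
\item[(iii)] For positive $X$, we have $X\oplus X\yields\varphi(X)\oplus\varphi(X)$, where $\varphi(x)=\max\{a,x-a\}$.
\item[(iv)] If $d\leq a$, $0<e\leq d-d'$, $e\leq x\leq d'-e$, and $|\eta|\leq e$, then
\[
\diag(d,d',e)\yields\diag(a+x+d-d',\ a+x,\ a+\eta).
\]
\end{enumerate}
\end{lemma}

A \emph{cluster at $s$} is a positive operator equivalent to a direct sum of multiplications by functions $r_1,r_2,\ldots$ on $L^2(\Omega)$ for which the \emph{width} $\sum_n\|r_n-s\|_\infty$ is finite. Here $\Omega$ is either one point or $[0,1]$ with Lebesgue measure. Every infinite set of indices gives a subcluster. Given positive numbers $\delta_1,\delta_2,\ldots$, we can partition the indices into infinite sets $N_0,N_1,\ldots$ so that the subcluster on $N_j$ has width less than $\delta_j$ for all $j\geq1$.

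\begin{lemma}\label{lem:clusters}
Let $D$ be a positive contraction, let $\Delta\subset(0,1)$, and let $\omega:\Delta\to(0,\infty)$ be any function. Then
\begin{equation}\label{eq:clusters}
D=\Bigl(\bigoplus_{R\in\F}R\Bigr)\oplus D',
\end{equation}
where each $R$ is a cluster at some $s\in\Delta$ of width less than $\omega(s)$, and $D'$ has no essential spectrum in $\Delta$. We may require $\F$ to contain a cluster at any one given point of the essential spectrum of $D$ in $\Delta$.
\end{lemma}

A positive contraction $D'$ with no essential spectrum in $(0,1)$ is diagonal. Hence
\begin{equation}\label{eq:remainder}
D'\cong D_E\oplus X\oplus X\oplus I,
\end{equation}
where $E\subset[0,1)$ has no accumulation point in $(0,1)$. If $a\leq1/2$ and $m=1-a$, Lemma \ref{lem:blocks}(i),(iii) gives
\begin{equation}\label{eq:easy}
X\oplus X\oplus I\yields(\text{a doubled operator with spectrum in }[a,m])\oplus mI.
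\end{equation}

Part (i) of the next lemma is a form of the known relation between $\alpha(T)$ and the essential minimum modulus; see Bouldin \cite{Bouldin}.

\begin{lemma}\label{lem:index}
Let $T$ be a contraction with $\dim\ker T<\dim\ker T^*$. Write $T=V_0D$, where $D=|T|$ and $V_0$ is an isometry of corank $\kappa$.
\begin{enumerate}
\item[(i)] If $r>\alpha(T)$, then $\dim H_D((0,r])\geq\max\{\kappa,\aleph_0\}$.
\item[(ii)] Let $0<\rho<1$ and $\alpha(T)\leq\rho$, and take a decomposition \eqref{eq:clusters} with $\Delta=(0,\rho]$. If $\F\neq\emptyset$, then $\kappa=\sum_{R\in\F}\kappa_R$ with each $\kappa_R$ countable. If $\F=\emptyset$, then $\kappa$ is countable, $\alpha(T)=0$, and the restriction of $D$ to $H_D([0,\rho])$ is a compact operator of infinite rank on a separable space.
\end{enumerate}
\end{lemma}

Lemmas \ref{lem:reduction}--\ref{lem:index} are proved in Appendix A. We also use the following case of Kato's theorem on smooth perturbations \cite[Theorems~1.5 and~5.1]{Kato}.

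\begin{lemma}\label{lem:kato}
Let $A_0$ and $M$ be bounded self-adjoint operators on separable complex Hilbert spaces, and let $G$ be a bounded operator from the first space to the second. If
\[
\|M\|\sup_{z\notin\R}\|G(A_0-z)^{-1}G^*\|<1,
\]
then $A_0+G^*MG$ is unitarily equivalent to $A_0$.
\end{lemma}

By spectral multiplicity theory, self-adjoint operators on separable real spaces are orthogonally equivalent when their complexifications are unitarily equivalent. So Lemma \ref{lem:kato} applies to real operators too.

\section{Main result}

We begin with simple eigenvalues. If $E\subset(0,1)$ has no accumulation point in $[0,1)$, let $\tau(E)$ be the Lebesgue measure of the set of $x\in(0,1)$ for which $E\cap(0,x]$ has an odd number of elements. The next proof uses a Cauchy matrix solving $BK+KB=ww^*$, a device familiar from inverse spectral problems for Hankel operators \cite{MPT}.

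\begin{lemma}\label{lem:cauchy}
Let $0\leq g<1$, $a=(1-g)/2$, and $m=(1+g)/2$. Let $E\subset(0,1)$ satisfy $E\subset[g,1)$ and have no accumulation point in $(0,1)$. Then
\[
D_E\yields mI-(m-\ell)uu^*
\]
for a unit vector $u$ and some $\ell\in[0,m]$. If $E$ is finite or $g>0$, then $\ell=|m-\tau(E)|$. (For empty $E$, we set $\ell=m$.)
\end{lemma}

\begin{proof}
Let $B$ be obtained from $D_E$ by giving alternating signs to consecutive points of $E$, so $B=\Sigma D_E$ with $\Sigma$ a diagonal sign operator. We find a symmetric orthogonal $L$ and a vector $w$ with
\begin{equation}\label{eq:goal}
(B-aL)^2=m^2I-ww^*.
\end{equation}
This suffices, with $V=L\Sigma$ and $\ell=(m^2-\|w\|^2)^{1/2}$, because $aI-VD_E=-L(B-aL)$ and $B-aL$ is symmetric.

\medskip
\noindent\textbf{Case 1: $E$ is finite.}
Write $E=\{d_1>\cdots>d_n\}$. Replacing $(B,L)$ by $(-B,-L)$ if necessary, assume that $B=\diag(\lambda_1,\ldots,\lambda_n)$ with $\lambda_j=(-1)^{j-1}d_j$. Let $\epsilon=(-1)^n$ and
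\[
f(x)=\frac{(x+1)(x+\epsilon g)}{2x}\prod_{k=1}^n\frac{x-\lambda_k}{x+\lambda_k}.
\]
The residue of $f$ at $0$ is $g/2$. Its residue at $-\lambda_j$ is $-w_j^2$, where
\[
w_j^2=(1-\lambda_j)(\lambda_j-\epsilon g)\prod_{k\neq j}\frac{\lambda_j+\lambda_k}{\lambda_j-\lambda_k}.
\]
Both $\lambda_j-\epsilon g$ and the product have sign $(-1)^{j-1}$, so we may take $w_j>0$. For a real constant $\mu$,
\begin{equation}\label{eq:fractions}
f(x)=\frac x2+\mu+\frac g{2x}-\sum_{k=1}^n\frac{w_k^2}{x+\lambda_k}.
\end{equation}
Define symmetric matrices by
\begin{equation}\label{eq:L}
\Phi=\tfrac12(B-gB^{-1}),\qquad K_{ij}=\frac{w_iw_j}{\lambda_i+\lambda_j},\qquad aL=\Phi+K.
\end{equation}
The $(i,j)$ entry of $a^2L^2-\Phi^2=\Phi K+K\Phi+K^2$ is
\[
w_iw_j\Bigl(\frac12-\frac g{2\lambda_i\lambda_j}+\sum_k\frac{w_k^2}{(\lambda_i+\lambda_k)(\lambda_j+\lambda_k)}\Bigr).
\]
By \eqref{eq:fractions}, the bracket is the divided difference of $f$ at $\lambda_i,\lambda_j$. It vanishes for $i\neq j$, since $f(\lambda_i)=f(\lambda_j)=0$. For $i=j$, the entry is $w_i^2f'(\lambda_i)$. Letting $x\to\lambda_i$ in
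\[
f(x)f(-x)=\frac{(1-x^2)(x^2-g^2)}{4x^2}=a^2-\frac14\Bigl(x-\frac gx\Bigr)^2
\]
gives $w_i^2f'(\lambda_i)=a^2-\Phi_{ii}^2$. Hence $L^2=I$. Also $a(BL+LB)=B^2-gI+ww^*$ and $a^2+g=m^2$, which gives \eqref{eq:goal}.

Let $t=\sum_j\lambda_j$. At infinity, the product in the definition of $f$ is $1-2t/x+2t^2/x^2+O(x^{-3})$. Comparing coefficients of $1/x$ in \eqref{eq:fractions} gives
\[
g-2\|w\|^2=\epsilon g-2t(1+\epsilon g)+2t^2.
\]
Thus $m^2-\|w\|^2$ is $(m-t)^2$ for even $n$ and $(a-t)^2$ for odd $n$. Since $\tau(E)$ is $t$ for even $n$ and $1-t$ for odd $n$, we get $\ell=|m-\tau(E)|$.

\medskip
\noindent\textbf{Case 2: $E$ is infinite.}
Apply Case 1 to the restriction of $B$ to $E_N=E\cap[1/N,1-1/N]$. Extend the resulting $w^{(N)}$ and $L_N$ by zero. Formula \eqref{eq:L} holds on $E_N$ for either choice of the first sign, and $\|w^{(N)}\|\leq m$. We bound the tails of $w^{(N)}$ uniformly in $N$.

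Let $0<\eta<m$. A unit vector $v$ supported on the points of $E_N$ above $1-\eta$ satisfies $\|(B-aL_N)v\|\geq m-\eta$. By \eqref{eq:goal}, $\langle w^{(N)},v\rangle^2\leq2\eta$. Hence
\[
\sum_{d_j>1-\eta}(w_j^{(N)})^2\leq2\eta.
\]
A tail at $0$ occurs only if $g=0$. Then $|f(i\eta)|=\frac12(1+\eta^2)^{1/2}\leq\frac12(1+\eta)$. Taking imaginary parts in \eqref{eq:fractions} gives
\[
\sum_j\frac{\eta\,(w_j^{(N)})^2}{\eta^2+d_j^2}\leq\frac12,\qquad\text{so}\qquad\sum_{d_j\leq\eta}(w_j^{(N)})^2\leq\eta.
\]

A subsequence of $w^{(N)}$ therefore converges in norm to some $w$. For fixed $i$, we have $\inf_j|\lambda_i+\lambda_j|>0$, because $d_i$ is a nonzero isolated point of $E$. By \eqref{eq:L}, every column of $L_N$ converges in norm along the subsequence. Thus $L_N$ converges strongly to a symmetric isometry $L$, which is orthogonal, and \eqref{eq:goal} passes to the limit. If $g>0$, then $\tau(E_N)\to\tau(E)$, which gives the formula for $\ell$.
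\end{proof}

The next lemma shows that a cluster can supply partners for unpaired singular values. It uses overlapping pairs, in the spirit of Fillmore's work on sums of projections \cite{Fillmore}.

\begin{lemma}\label{lem:absorb}
Let $a,s>0$, and let $J$ be a nonempty open subinterval of $(|a-s|,a+s)$, of length $|J|$. Let $R$ be a cluster at $s$ of width less than $|J|/4$. Let $Y$ be a diagonal operator on a separable, possibly zero, space, with all eigenvalues in $J$. Then $R\yields P$, where $P$ has spectrum in $\overline J$ and $P\oplus Y$ is doubled.
\end{lemma}

\begin{proof}
First consider a cluster at $s$ with functions $r_n$ and width $\delta$, and a number $y$ with $[y-2\delta,y+2\delta]\subset J$. Define functions on $\Omega$ by
\[
y_1=y,\qquad y_{j+1}=y_j+r_{2j-1}-r_{2j}.
\]
Then $|y_j-y|\leq\delta$, and $(r_{2j-1}+r_{2j})/2$ is within $\delta$ of $s$. Lemma \ref{lem:blocks}(ii), applied pointwise, gives $r_{2j-1}\oplus r_{2j}\yields y_j\oplus y_{j+1}$. In the sum over $j$, every $y_j$ with $j\geq2$ occurs twice. So this cluster yields $yI_{L^2(\Omega)}$ plus a doubled operator, with spectrum in $\overline J$. We call this the chain from $y$.

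Split $R$ into subclusters: two main ones, and one for each eigenvalue $y$ of $Y$, counted with multiplicity, so narrow that the chain from $y$ is available. On the two main subclusters use the chain from the midpoint of $J$; their unpaired parts match each other. Since $L^2(\Omega)$ has dimension one or infinity, $yI_{L^2(\Omega)}\oplus(y)$ is doubled. Hence $P\oplus Y$ is doubled.
\end{proof}

The next two lemmas produce isometries of positive corank.

\begin{lemma}\label{lem:carry}
Let $0<a\leq1/2$ and $0<s<1$. Every cluster at $s$ splits into subclusters $R'\oplus R''$ with the following property. For each countable $\kappa$ there is an isometry $W$ of corank $\kappa$ such that, for $S=aI-WR''$, the operator $|S|$ is doubled and has spectrum $[|a-s|,a+s]$. If $s\leq a$, then $S$ is balanced.
\end{lemma}

\begin{proof}
Let $W_1$ be the unilateral shift and $W_2$ the bilateral shift. Let $F_1$ be the space of finitely supported one-sided sequences. Let $F_2$ be the image under $I-W_2^2$ of the finitely supported two-sided sequences. Each $F_i$ is dense and invariant under $W_i$. The operator $I-W_i^*$ is injective, and its range contains $F_i$.

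For $u,v\in F_i$, the associated spectral measure of $(W_i+W_i^*)/2$ has the form $p(x)\sqrt{1-x^2}\,dx$ on $[-1,1]$, with $p$ a polynomial. For $W_1$, this is the representation by Chebyshev polynomials of the second kind. For $W_2$, it follows from the Fourier transform and $|1-e^{2i\theta}|^2=4\sin^2\theta$. The Cauchy transform of this measure is $\pi p(z)(\sqrt{z^2-1}-z)$ plus a polynomial, and it tends to zero at infinity. So it is bounded off the real axis.

Choose an orthonormal basis, indexed by $j\geq1$, inside each $F_i$. Let $W$ be the direct sum of $\kappa$ copies of $W_1$ and $\aleph_0$ copies of $W_2$. Let $\Pi_j$ be the projection onto the closed span of the $j$th basis vectors of all the copies. Each $\Pi_j$ has infinite rank. The operator
\[
A_0=(a^2+s^2)I-as(W+W^*)
\]
has Lebesgue spectrum of uniform infinite multiplicity on $[(a-s)^2,(a+s)^2]$. In particular, it is doubled and has no eigenvalues.

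Only two kinds of summand occur in $W$. Hence there are finite constants $c_{jk}$, independent of $\kappa$, with
\[
\|\Pi_j(W^*)^\mu(A_0-z)^{-1}W^\nu\Pi_k\|\leq c_{jk}\qquad(z\notin\R,\ \mu,\nu\in\{0,1\}).
\]
If $s\leq a$, then $aI-sW^*$ is injective, its range contains the range of each $\Pi_j$, and $\|(aI-sW^*)^{-1}\Pi_j\|\leq b_j$ for finite constants $b_j$ independent of $\kappa$. If $s>a$, put $b_j=0$. Choose $\varepsilon_j\in(0,1]$ decreasing so quickly that
\[
\sum_{j,k}(\varepsilon_j\varepsilon_k)^{1/2}c_{jk}<\frac18,\qquad\sum_j\varepsilon_jb_j<1.
\]

Split the cluster as $R'\oplus R_1\oplus R_2\oplus\cdots$, with $\|R_j-sI\|\leq\varepsilon_j$, and let $R''=\bigoplus_jR_j$. Identify the space of $R_j$ with the range of $\Pi_j$. Put $K=R''-sI$ and $\Gamma=\sum_j\varepsilon_j^{1/2}\Pi_j$. Then $K=\Gamma K'\Gamma$ and $2sK+K^2=\Gamma K''\Gamma$, with $K',K''$ self-adjoint, $\|K'\|\leq1$, and $\|K''\|\leq3$. Therefore
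\[
S^*S=A_0-a(WK+KW^*)+2sK+K^2=A_0+G^*MG,
\]
where
\[
G=\begin{pmatrix}\Gamma\\ \Gamma W^*\end{pmatrix},\qquad M=\begin{pmatrix}K''&-aK'\\-aK'&0\end{pmatrix}.
\]
We have $\|M\|\leq4$ and $\sup_{z\notin\R}\|G(A_0-z)^{-1}G^*\|<1/4$. Lemma \ref{lem:kato} gives $S^*S\cong A_0$. This proves the assertion on $|S|$ and shows that $\ker S=0$.

Suppose that $s\leq a$ and $S^*x=0$. Then $(aI-sW^*)x=KW^*x$. By injectivity,
\[
x=\sum_j(aI-sW^*)^{-1}\Pi_jKW^*x,
\]
so $\|x\|\leq\sum_j\varepsilon_jb_j\|x\|$. Thus $x=0$, and $S$ is balanced.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $C$ be a positive compact operator of infinite rank on a separable space. There is a number $g\in(0,\|C\|]$ with the following property. For every $a>\|C\|$ and every countable $\kappa$, we have $C\yields_\kappa(a+g)\oplus P$, where $P$ is diagonal and doubled, has spectrum in $[a-g,a+g]$, and has $a$ as an eigenvalue of infinite multiplicity.
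\end{lemma}

\begin{proof}
\noindent\textbf{Case 1: $C=\diag(c_1,c_2,\ldots)$ with $c_1>c_2>\cdots>0$.}
Let $\gamma_k$ be the smallest gap among $c_1,\ldots,c_{4k+4}$. Choose even indices $n_1<n_2<\cdots$ with $c_{n_k}\leq\gamma_k$. Rename the selected terms $c_{n_1},c_{n_2},\ldots$, in order, as
\[
e_1,e_2,e_3,h_1,e_4,e_5,e_6,h_2,\ldots.
\]
Then $e_j\leq\gamma_j$ and $h_i<e_{3i}$. Call the other terms $d_1>d_2>\cdots$, and put
\[
x_j=\sum_{i\geq j}(d_{2i-1}-d_{2i}),\qquad g=x_1.
\]
The terms $d_1,\ldots,d_{2j+2}$ lie among $c_1,\ldots,c_{4j+4}$, so their gaps are at least $e_j$. Hence
\[
e_j\leq d_{2j-1}-d_{2j},\qquad e_j\leq x_{j+1}\leq d_{2j+1}\leq d_{2j}-e_j.
\]
For any numbers $\eta_j$ with $|\eta_j|\leq e_j$, Lemma \ref{lem:blocks}(iv) gives
\begin{equation}\label{eq:host}
\diag(d_{2j-1},d_{2j},e_j)\yields\diag(a+x_j,a+x_{j+1},a+\eta_j).
\end{equation}

Let $C_h=\diag(h_1,h_2,\ldots)$, and let $V$ be any isometry of corank $\kappa$ on its space. Then $S=aI-VC_h$ is invertible, and $|S|-aI$ is compact. On a subspace of codimension $i-1$, we have $(a-h_i)\|v\|\leq\|Sv\|\leq(a+h_i)\|v\|$. By the minimax principle, the $i$th positive and the $i$th negative eigenvalue of $|S|-aI$, ordered by decreasing modulus, have modulus at most $h_i$. Take these as $\eta_{3i-2}$ and $\eta_{3i-1}$, using zero for an eigenvalue that does not exist. Take $\eta_{3i}=0$.

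Add $C_h\yields_\kappa|S|$ to the relations \eqref{eq:host}. The eigenvalue $a$ has infinite multiplicity, and all other eigenvalues are paired except for one copy of $a+x_1$. The bounds on the spectrum hold because $0\leq x_j\leq g$ and $e_j\leq e_1\leq g$.

\medskip
\noindent\textbf{Case 2: $C$ is arbitrary.}
Write $C\cong C_{\rm odd}\oplus X\oplus X\oplus0$, where $C_{\rm odd}$ has simple positive eigenvalues $d_1>d_2>\cdots$. By Lemma \ref{lem:blocks}(i),(iii), zero summands and doubled summands of $C$ yield $aI$. If $C_{\rm odd}$ has infinite rank, apply Case 1 to it.

Otherwise $X$ has summands $C'$ as in Case 1 of arbitrarily small norm. Apply Case 1 to the two copies of such a $C'$, with coranks $\kappa$ and $0$. Both give the same number $g'$, so together they yield a doubled operator in which $a$ has infinite multiplicity. If $C_{\rm odd}$ is absent, take $g=g'$.

If $C_{\rm odd}$ has rank $n\geq1$, let $x_j=d_{2j-1}-d_{2j}+\cdots$, the sum ending at $d_n$. Take $g=x_1$, and choose $\|C'\|\leq g$. Lemma \ref{lem:blocks}(ii) gives $\diag(d_{2j-1},d_{2j})\yields\diag(a+x_j,a+x_{j+1})$ for $2j\leq n$. For odd $n$, also use $(d_n)\yields(a+d_n)$. The only unpaired values are $a+g$ and possibly $a$, and $a$ already has infinite multiplicity.
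\end{proof}

\begin{theorem}\label{thm:three}
An operator $T$ on a real Hilbert space is a convex combination of three orthogonal operators if and only if
\[
\|T\|\leq1\qquad\text{and}\qquad\alpha(T)\leq\frac13.
\]
If $T$ is a balanced contraction, one of the weights can be taken to be $1/2$.
\end{theorem}

\begin{proof}
Suppose that $T=\sum_{j=1}^kp_jU_j$ is a convex combination of $k\geq2$ orthogonal operators, with $p_1\geq\cdots\geq p_k$. Then $\|T\|\leq1$. Since $(p_1+\varepsilon)U_1+p_2U_2$ is invertible for $\varepsilon>0$,
\begin{equation}\label{eq:necessary}
\alpha(T)\leq1-p_1-p_2\leq1-\frac2k.
\end{equation}

Conversely, let $\|T\|\leq1$ and $\alpha(T)\leq1/3$. Passing to $T^*$ if necessary, write $T=V_0D$, where $D=|T|$ and $V_0$ is an isometry of corank $\kappa$, with $\kappa=0$ if $T$ is balanced. In each case below we choose $g\in[0,1/3]$, put
\[
a=\frac{1-g}2,\qquad m=1-a=a+g,
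\]
and verify the hypothesis of Lemma \ref{lem:reduction}. When $\kappa=0$ we take $g=0$, which gives the last assertion.

We use one observation repeatedly. If $J=(q,m)$ with $0\leq q<a$, then
\[
J_s=J\cap(|a-s|,a+s)
\]
is nonempty for all $s\in(0,1)$, because $q<a\leq m$ and $|a-s|<m$. By Lemma \ref{lem:absorb}, a cluster at $s$ of width less than $|J_s|/4$ then yields a doubled operator with spectrum in $\overline J$.

\medskip
\noindent\textbf{Case 1: $\kappa=0$, and $D$ has no essential spectrum in $(0,1)$.}
Here $a=m=1/2$. Decompose $D$ as in \eqref{eq:remainder}. Apply Lemma \ref{lem:cauchy} to $E\setminus\{0\}$. All other summands yield $\frac12I$, by \eqref{eq:easy} and Lemma \ref{lem:blocks}(i). Thus Lemma \ref{lem:reduction} applies.

\medskip
\noindent\textbf{Case 2: either $\kappa=0$ and $D$ has essential spectrum in $(0,1)$, or $\kappa>0$ and $D$ has essential spectrum in $(0,1/3]$.}
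If $\kappa=0$, let $g=0$ and let $s_0$ be any point of the essential spectrum in $(0,1)$. If $\kappa>0$, let $g=s_0$ be the largest point of the essential spectrum in $(0,1/3]$; then $g\leq a$. In both situations let $J=(|a-s_0|,m)$. We have $|a-s_0|<a$ and $J_{s_0}=J$.

Apply Lemma \ref{lem:clusters} with $\omega(s)=|J_s|/4$, first with $\Delta=(0,1/3]$ and then, to the remainder, with $\Delta=(0,1)$. Require one of the clusters to be at $s_0$. Decompose the final remainder as in \eqref{eq:remainder}.

Suppose that $\kappa>0$. Each cluster $R$ from the first step is at a point $s\leq g$. Write $\kappa=\sum\kappa_R$ over these clusters by Lemma \ref{lem:index}(ii). Lemma \ref{lem:carry} gives $R=R'\oplus R''$ and $R''\yields_{\kappa_R}P_R$, where $P_R$ is doubled with spectrum $[a-s,a+s]\subset\overline J$. Set the summands $R''$ aside and replace each $R$ by $R'$. This accounts for the whole corank, and there is still a cluster at $s_0$.

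For $d\in E$ with $d<g$ or $d=0$, use $(d)\yields(a+d)$. The value $a+d$ lies in $J$ if $g>0$ and equals $m$ if $g=0$. Apply Lemma \ref{lem:cauchy} to the rest of $E$. It yields copies of $m$ and at most one other eigenvalue $\ell_0\in[0,m]$; put $\ell_0=m$ if there is none. Let $Y$ be the diagonal operator whose entries are those of the numbers $a+d$ and $\ell_0$ that lie in $J$.

Apply Lemma \ref{lem:absorb} with this $Y$ to one cluster at $s_0$, and with no $Y$ to all other clusters. Use \eqref{eq:easy} for the remaining summands. The resulting operator satisfies the hypothesis of Lemma \ref{lem:reduction} with $\ell=\min\{\ell_0,|a-s_0|\}$.

\medskip
\noindent\textbf{Case 3: $\kappa>0$, and $D$ has no essential spectrum in $(0,1/3]$.}
Write $D=C_0\oplus D_+$, where $C_0$ acts on $H_D([0,1/5])$. By Lemma \ref{lem:index}(ii), $\kappa$ is countable and $C_0$ is compact of infinite rank on a separable space. Write $C_0=(d_0)\oplus C_1$ with $d_0=\|C_0\|$. For $i=0,1$, let $g_i\in(0,d_0]$ be the number that Lemma \ref{lem:compact} assigns to $C_i$. We will choose $g$ to be $g_0$ or $g_1$, and take $J=(a-g,m)$.

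Apply Lemma \ref{lem:clusters} to $D_+$ with $\Delta=(0,1)$, taking for $\omega(s)$ the smaller of the two possible values of $|J_s|/4$. Decompose the remainder as in \eqref{eq:remainder}, so $E\subset(1/5,1)$. Let $E_0=E$ and $E_1=E\cup\{d_0\}$. Adding $d_0$ reverses the parity in the definition of $\tau$ at every $x\geq d_0$. Hence
\[
\tau(E_0)+\tau(E_1)=1-d_0\geq\frac45.
\]
Choose $i$ with $\tau(E_i)\geq2/5$, and set $g=g_i$. Then $2g\leq\tau(E_i)\leq1-g=2a$, so
\[
\ell=|m-\tau(E_i)|\leq a-g.
\]

Now $D$ is equivalent to the direct sum of $C_i$, $D_{E_i}$, the clusters, and $X\oplus X\oplus I$. Since $a\geq2/5>\|C_i\|$, we may apply Lemma \ref{lem:compact} to $C_i$ with corank $\kappa$. Apply Lemma \ref{lem:cauchy} to $E_i$, Lemma \ref{lem:absorb} to the clusters, and \eqref{eq:easy} to the rest. The result has spectrum in $[\ell,m]$ and is doubled apart from the eigenvalues $\ell$ and $m$. Lemma \ref{lem:reduction} completes the proof.
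\end{proof}

\begin{theorem}\label{thm:k}
Let $k\geq3$. An operator $T$ on a real Hilbert space is a convex combination of $k$ orthogonal operators if and only if $\|T\|\leq1$ and $\alpha(T)\leq1-2/k$.
\end{theorem}

\begin{proof}
Necessity is \eqref{eq:necessary}. For sufficiency we use induction from Theorem \ref{thm:three}. Let $k\geq4$, $a=1/k$, and $\rho=1-2a$. We may assume that $\alpha(T)>0$ and $\dim\ker T<\dim\ker T^*$. Write $T=V_0D$ as in Lemma \ref{lem:index}, and decompose $D$ by Lemma \ref{lem:clusters} with $\Delta=(0,\rho]$. By Lemma \ref{lem:index}(ii), $\F\neq\emptyset$ and $\kappa=\sum\kappa_R$ with each $\kappa_R$ countable.

Let $V$ be the isometry of Lemma \ref{lem:carry}, with corank $\kappa_R$, on the space of each $R''$, and the identity elsewhere. Let $S=aI-VD$. The summand of $S$ belonging to $R''$ has norm $a+s\leq1-a$. The remaining summand is symmetric and has norm at most $1-a$. So $\|S\|\leq1-a$.

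Let $r>\rho-a$. Since $k\geq4$, we have $|a-s|\leq\rho-a$ for $0<s\leq\rho$. Hence the modulus of the summand belonging to $R''$ has an infinite-dimensional spectral subspace for $[0,r]$. Replacing the summand by zero on that subspace makes its kernel and cokernel both of dimension $\aleph_0$. Thus $S$ is within $r$ of a balanced operator. It follows that
\[
\alpha\Bigl(\frac S{1-a}\Bigr)\leq\frac{\rho-a}{1-a}=1-\frac2{k-1}.
\]
By induction, $S/(1-a)$ is a convex combination of $k-1$ orthogonal operators. The isometries $V_0$ and $V$ have equal corank, so $V_0=QV$ with $Q$ orthogonal. Then $T=aQ-QS$ gives the result.
\end{proof}

\begin{corollary}\label{cor:matrices}
Let $A$ be a real $n\times n$ matrix with singular values $1\geq s_1\geq\cdots\geq s_n$, and let $t=s_1-s_2+s_3-\cdots$. There are orthogonal matrices $U_1,U_2,U_3$ with
\[
A=\frac12U_1+\frac t2U_2+\frac{1-t}2U_3.
\]
For $n\geq2$, some contractions are not convex combinations of two orthogonal matrices.
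\end{corollary}

\begin{proof}
Let $E$ be the set of singular values in $(0,1)$ of odd multiplicity. Case 1 of Theorem \ref{thm:three} applies with $\ell=|1/2-\tau(E)|$. It gives the weights $1/2$, $\tau(E)/2$, and $(1-\tau(E))/2$. The number $t$ is the measure of the set of $x\in(0,1)$ that lie below an odd number of singular values. This parity changes exactly at the points of $E$, so $t$ is $\tau(E)$ or $1-\tau(E)$.

Let $0\leq p\leq1$. By the real normal form of $U^*V$, the singular values of $pU+(1-p)V$ lie in $[|2p-1|,1]$, and those in the interior have even multiplicity. So $\diag(1/2,0,\ldots,0)$ is not of this form when $n\geq2$.
\end{proof}

\begin{corollary}\label{cor:linear}
Every operator $T$ on a real Hilbert space $H$ is a linear combination of three orthogonal operators, and
\[
\min\Bigl\{|c_1|+|c_2|+|c_3|:\ T=\sum_{j=1}^3c_jU_j,\ U_j\text{ orthogonal}\Bigr\}=\max\{\|T\|,3\alpha(T)\}.
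\]
If $\dim H\geq3$, the number three cannot be lowered.
\end{corollary}

\begin{proof}
Signs can be absorbed into the $U_j$. So a representation with coefficient sum $c>0$ exists exactly when $T/c$ is a convex combination of three orthogonal operators. Theorem \ref{thm:three} gives the formula.

In finite dimensions, the last assertion is \cite[Proposition~4.10]{LZL}. In infinite dimensions, every combination of two orthogonal operators has $\alpha=0$ by \eqref{eq:necessary}. An isometry that is not surjective has $\alpha\geq1$ by Lemma \ref{lem:index}(i).
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $b=(m+\ell)/2$ and $c=(m-\ell)/2$. We first show that $P=bU+cU'$ with $U,U'$ orthogonal. On the scalar summands, take $U=I$ and $U'=\pm I$. Regard the doubled summand $X\oplus X$ as the complexification of $X$. Since $[\ell,m]=[b-c,b+c]$, there are unimodular Borel functions $u,u'$ on this interval with $bu(x)+cu'(x)=x$. The unitary operators $u(X)$ and $u'(X)$ are orthogonal on the underlying real space.

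Let $V$ witness $D\yields_\kappa P$, and put $S=aI-VD$. Since $S$ is balanced, it is an orthogonal operator times $|S|\cong P$. Hence $S$ is also a combination of two orthogonal operators with coefficients $b,c$. Isometries of equal corank differ by an orthogonal factor on the left, so $V_0=QV$ with $Q$ orthogonal. Then $T=aQ-QS$ has the required form.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
For (i), take $V=\mp1$.

For (ii), identify $\R^2$ with $\mathbb C$. Subtracting $a$ times a rotation from $\diag(d,d')$ gives the map
\[
\zeta\mapsto(z-ae^{i\theta})\zeta+\frac{d-d'}2\,\overline\zeta.
\]
Its singular values are the absolute values of $|z-ae^{i\theta}|\pm(d-d')/2$. Choose the least $\theta\in[0,\pi]$ with $|z-ae^{i\theta}|=(y+y')/2$, and let $V$ be the rotation by $-\theta$. This angle is a Borel function of the data, and symmetric $2\times2$ matrices can be diagonalized by a Borel choice of rotation.

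For (iii), regard $X\oplus X$ as the complexification of $X$. Since $|a-x|\leq\varphi(x)\leq a+x$, there is a unimodular Borel function $u$ with $|a-u(x)x|=\varphi(x)$. Take $V=u(X)$. Then $aI-VX$ is normal, and hence balanced.

For (iv), we use the standard correspondence between $3\times3$ matrices and traceless symmetric $4\times4$ matrices; see \cite{SSS}. Let $O_q\in SO(3)$ be the rotation given by a unit quaternion $q\in\R^4$. Define a symmetric matrix $\Psi(A)$, linear in $A$, by $q^*\Psi(A)q=\tr(O_q^*A)$. Then $\Psi(O_q)=4qq^*-I$, and $\Psi(\diag(x_1,x_2,x_3))$ is diagonal with entries
\[
x_1+x_2+x_3,\quad x_1-x_2-x_3,\quad -x_1+x_2-x_3,\quad -x_1-x_2+x_3.
\]
Multiplying $A$ on either side by a rotation conjugates $\Psi(A)$ by an orthogonal matrix. Such multiplications bring $A$ to diagonal form with $x_1\geq x_2\geq|x_3|$, and then the four entries above are in decreasing order. So the eigenvalues of $\Psi(A)$ determine the singular values of $A$.

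Let $D=\diag(d,d',e)$ and $P=\diag(a+x+d-d',a+x,a+\eta)$. Write $\Psi(D)=\diag(\mu_j)$ and $\Psi(P)+aI=\diag(\nu_j)$. Direct calculation and the hypotheses give
\begin{align*}
\nu_1-\mu_1&=4a-2d'+2x-(e-\eta)\geq0,\\
\nu_2-\mu_2&=e-\eta\in[0,2(d'+e)]=[0,\mu_1-\mu_2],\\
\nu_3-\mu_3&=e-\eta\in[0,2(d-d')]=[0,\mu_2-\mu_3],\\
\nu_4-\mu_4&=2(d'-x)-(e-\eta)\in[0,2(d'-e)]=[0,\mu_3-\mu_4].
\end{align*}
Thus $\nu_1\geq\mu_1\geq\nu_2\geq\cdots\geq\nu_4\geq\mu_4$, and the four differences add up to $4a$. By the converse of rank-one interlacing, there is a unit vector $q$ for which $\diag(\mu_j)+4aqq^*$ has eigenvalues $\nu_j$. (For strict inequalities this is \cite[Lemma~2]{Pang}; the general case follows by compactness of the unit sphere.) Therefore $\Psi(D+aO_q)$ and $\Psi(P)$ have the same eigenvalues, and $|D+aO_q|\cong P$. Take $V=-O_q^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clusters}]
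We show that if $s$ is in the essential spectrum of $D$ and $\varepsilon>0$, then $D$ has a summand that is a cluster at $s$ of width less than $\varepsilon$. Write $D=D_p\oplus D_c$, where $D_p$ is diagonal and $D_c$ has no eigenvalues. If $s$ is in the essential spectrum of $D_p$, choose orthonormal eigenvectors whose eigenvalues satisfy $|r_n-s|<2^{-n}\varepsilon$.

Otherwise $s$ is in the spectrum of $D_c$. Since $D_c$ has no eigenvalues, there are disjoint Borel sets $\Delta_n$, each within $2^{-n-1}\varepsilon$ of $s$, with $H_{D_c}(\Delta_n)\neq0$. On a cyclic subspace of $H_{D_c}(\Delta_n)$, the operator is multiplication by the variable on $L^2(\mu_n)$, for a nonatomic Borel probability measure $\mu_n$. Up to null sets, this measure space is isomorphic to $[0,1]$ with Lebesgue measure. The sum of these restrictions is the required cluster.

By Zorn's lemma, there is a maximal family of mutually orthogonal clusters with the stated bounds, containing one at the prescribed point. By the preceding argument, the complementary summand has no essential spectrum in $\Delta$.
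\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:index}]
For (i), let $N=H_D([0,r])$, and choose an invertible $Z$ with $\|T-Z\|<r$. For $0\leq\theta\leq1$, the restriction of $(1-\theta)T+\theta Z$ to $N^\perp$ is bounded below by $r-\|T-Z\|$. Its range projection is therefore norm continuous in $\theta$, and the codimension of its range is constant. This codimension is $\dim N+\kappa$ at $\theta=0$ and $\dim N$ at $\theta=1$. Since $\kappa>0$, we get $\dim N\geq\max\{\kappa,\aleph_0\}$. On the other hand,
\[
\dim\ker T+\kappa=\dim\ker T^*>\dim\ker T,
\]
so $\dim\ker T<\max\{\kappa,\aleph_0\}$. Removing $\ker T$ from $N$ proves (i).

For (ii), the essential spectrum is closed, so $D'$ has no essential spectrum in $(0,r]$ for some $r>\rho$. Then $H_{D'}([\eta,r])$ is finite-dimensional for each $\eta>0$, and $H_{D'}((0,r])$ is separable. Each cluster acts on a separable space. By (i),
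\[
\kappa\leq\aleph_0(1+|\F|),
\]
which proves the assertion for nonempty $\F$.

If $\F$ is empty, then $\kappa$ is countable and $\ker T$ is finite-dimensional. By (i), $H_D((0,\eta])$ has dimension $\aleph_0$ for every $\eta\in(0,\rho]$. This proves the assertion on the restriction of $D$. Replacing $T$ by zero on $H_D([0,\eta])$ gives a balanced operator within $\eta$ of $T$. Hence $\alpha(T)=0$.
\end{proof}

\end{document}
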